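# Carathéodory distance-preserving maps between bounded symmetric domains split up to rank 3r − 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be an irreducible bounded symmetric domain of rank $r$, and let $D'$ be any bounded symmetric domain of rank at most $3r-2$. We determine all Carathéodory distance-preserving maps $D\to D'$, with no smoothness assumption. After normalisation, each is the orthogonal sum of a linear or conjugate-linear triple embedding and an arbitrary nonexpansive map. For every $r\ge2$ this fails in rank $3r-1$. We also treat reducible $D$. The previous classification, due to Lemmens and Walsh, requires equal ranks.

## 1. Introduction

All domains are finite dimensional. We realise $D$ and $D'$ as the open unit balls of JB\*-triples $V$ and $V'$, of ranks $r$ and $r'$. We write $d$ for the Carathéodory distance, which equals the Kobayashi distance. Since $D'$ is homogeneous, a map $\phi\colon D\to D'$ can always be normalised so that $\phi(0)=0$.

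### Known results

Antonakoudis [An] proved that distance-preserving maps are holomorphic or antiholomorphic when $r=r'=1$. Kim and Seo [KS1] proved this for $C^1$ maps with $D$ irreducible and $r'\le r$.

Lemmens and Walsh [LW] removed the smoothness assumption. They showed that $r\le r'$ always holds, and that when $r=r'$ the map respects irreducible factors. If moreover $D$ is irreducible, the map is holomorphic or antiholomorphic, and in the holomorphic case the normalised map is a triple homomorphism. Hatori [Ha] has since classified bijective isometries between connected open subsets of bounded symmetric domains of arbitrary dimension.

For $r'>r$, holomorphicity fails because of maps such as $Z\mapsto\operatorname{diag}(Z,\psi(Z))$; see [KS1]. The structure theorems I know of in unequal rank assume that the map is holomorphic, linear or totally geodesic.

- Kim, Mok and Seo [KMS] proved a diagonal splitting for proper holomorphic maps between irreducible domains when $2\le r'\le 2r-2$. The domains must have the same type, or types III and I respectively.
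- Cheung, Li and Poon [CLP] proved a diagonal splitting for linear norm isometries $M_r\to M_{r'}$ when $r'\le 2r-1$.
- Kim and Seo [KS2] described embeddings that are totally geodesic for the Kähler–Einstein metrics and satisfy a boundary regularity condition.

The rank bounds in the first two results are optimal for those classes of maps. We show that for distance-preserving maps the threshold is considerably higher.

### New results

Write $a\square b=\{a,b,\cdot\}$, and $a\perp b$ if $a\square b=0$. For $S\subset V'$, the elements orthogonal to all of $S$ form a subtriple $S^\perp$. A *triple embedding* is an injective complex-linear or conjugate-linear map that preserves the triple product.

A map $\phi\colon D\to D'$ with $\phi(0)=0$ *splits* if
$$\phi(x)=Tx+\psi(x),$$
where $T\colon V\to V'$ is a triple embedding and $\psi\colon D\to D'\cap T(V)^\perp$ is nonexpansive, that is, 1-Lipschitz for $d$.

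**Theorem A.** *Let $D$ be irreducible, and let $D'$ be any bounded symmetric domain with $r'\le 3r-2$. A map $\phi\colon D\to D'$ with $\phi(0)=0$ preserves the Carathéodory distance if and only if it splits.*

**Theorem B.** *Let $r\ge2$, and let $D$ be the unit ball of the $r\times q$ matrices ($q\ge r$) or of the symmetric $r\times r$ matrices. There is a real-linear distance-preserving map from $D$ into a matrix ball of rank $3r-1$ that does not split. For $r\ge3$ it can be taken complex-linear.*

So $3r-2$ is the optimal bound as a function of $r$, for every $r\geq 2$. I do not claim that it is optimal for each individual domain of the other types.

**Theorem C.** *Let $D=D_1\times\dots\times D_p$, with $D_j\subset V^j$ irreducible of rank $r_j$. Let $\phi\colon D\to D'$ preserve distance, with $\phi(0)=0$. Put $J=\{j: r'-r\le 2r_j-2\}$. Then*
$$\phi(x_1,\dots,x_p)=\sum_{j\in J}T_jx_j+\psi(x_1,\dots,x_p),$$
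*where the $T_j\colon V^j\to V'$ are triple embeddings with mutually orthogonal ranges, and $\psi$ is nonexpansive with values orthogonal to all these ranges.*

When $r'=r$, every index lies in $J$ and there is no room for $\psi$. This is the equal-rank classification of [LW]. We quote [LW] only for the case $r=r'=1$.

### Outline

To each minimal geodesic of $D$ we attach a nonzero tripotent of $V'$, whose rank measures how many copies of the geodesic occur in its image. Suppose the associated data vary among asymptotic geodesics. Then a limit of translates of $\phi$ has $r$ orthogonal geodesics with ranks at least $2,3,\dots,3$, so $r'\ge 3r-1$ (Section 4). Otherwise these data come from a linear map between the Lie algebras (Section 5), which yields the splitting (Section 6).

The asymptotic viewpoint is inspired by the horofunction and Gromov product methods of [CCL, LW]. The proof does not use the classification of the domains.

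## 2. Preliminaries

The standard facts quoted here can be found in [Lo, §§3–5, 9] and [Ch]. They apply to both $V$ and $V'$. Objects attached to $V'$ are primed when necessary.

### Jordan structure

A tripotent is an element $u$ with $\{u,u,u\}=u$. The operator $u\square u$ has eigenspaces $V_j(u)$ with eigenvalues $j/2$, for $j=0,1,2$. For tripotents, $v\le u$ means $u-v\perp v$. Let $M$ be the compact set of minimal tripotents. A frame is a family of $r$ orthogonal elements of $M$.

**(J1)** Each $v\in V$ equals $\sum t_je_j$ for some frame and some $t_j\ge0$, and $\|v\|=\max t_j$. The map $\tanh v=\sum\tanh(t_j)e_j$ is a diffeomorphism $V\to D$, with inverse $\operatorname{artanh}$.

**(J2)** There is a Hermitian inner product $\langle\cdot,\cdot\rangle$ with $(a\square b)^*=b\square a$ and $\langle u,u\rangle=\operatorname{rank}u$ for tripotents $u$. Each $a\square a$ is positive semidefinite, and $a\perp b$ if and only if $\{a,a,b\}=0$. The ranks of mutually orthogonal tripotents sum to at most $r$.

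**(J3)** For $e\in M$, the only real functional of norm at most one with value $1$ at $e$ is $\operatorname{Re}\langle\cdot,e\rangle$. (See also [FR, Proposition 1].)

### The Lie algebra

Let $G$ be the identity component of $\operatorname{Aut}(D)$. The stabiliser $K$ of $0$ consists of linear triple automorphisms. If $D$ is irreducible, then $\mathfrak g$ is simple, $K$ is transitive on ordered frames, and $M$ is a connected real-analytic manifold.

In the Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, the algebra $\mathfrak k\subset\operatorname{End}V$ contains every $i\,v\square v$. There is a real-linear bijection $v\mapsto X_v$ from $V$ to $\mathfrak p$ such that $\exp(X_v)0=\tanh v$, $d(0,\tanh v)=\|v\|$, and
$$[A,X_v]=X_{Av}\quad(A\in\mathfrak k),\qquad [X_v,X_w]=2(v\square w-w\square v).\tag{1}$$

A real-linear map $T$ preserving triple products commutes with $\tanh$ and intertwines $\exp X_v$ with $\exp X_{Tv}$. Triple embeddings preserve $d$. If $W_1\perp W_2$ are subtriples, the ball of $W_1\oplus W_2$ is the product of their balls, with the maximum distance, and $\exp X_{w_1+w_2}$ acts on it factor by factor.

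It follows that split maps preserve distance. It also follows that if a distance-preserving map equals $T+\psi$, with $T$ a triple embedding and $\psi$ valued in $T(V)^\perp$, then $\psi$ is automatically nonexpansive.

If $\phi=T+\psi$ splits and $y=\operatorname{artanh}\phi(\tanh v)$, then $\exp(-X_y)\circ\phi\circ\exp X_v$ splits with the same $T$. Since $G=\exp(\mathfrak p)K$, splitting is unaffected by replacing $\phi$ with any map $h\phi g$ that fixes $0$, where $g\in G$ and $h\in G'$.

For a frame $e_1,\dots,e_r$, the $X_{e_j}$ form a basis of a maximal abelian subspace of $\mathfrak p$. In terms of the dual basis, the restricted roots are among
$$\pm2\varepsilon_i,\qquad\pm\varepsilon_i\pm\varepsilon_j\ (i\ne j),\qquad\pm\varepsilon_i.$$
The roots $\pm2\varepsilon_i$ have multiplicity one. All $\pm\varepsilon_i\pm\varepsilon_j$ occur if $D$ is irreducible.

For a tripotent $u$, put
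$$N_u=2i\,u\square u-X_{iu},\qquad\mathfrak z(u)=\ker(\operatorname{ad}X_u-2).$$
For $y\in V$ and $t\in\mathbb R$,
$$[X_y,N_u]=2tN_u\iff y-tu\perp u.\tag{2}$$
Indeed, "$\Leftarrow$" follows from (1), and for "$\Rightarrow$" the $\mathfrak p$-parts give $\{u,u,y\}=tu$. In particular, $N_v\in\mathfrak z(u)$ if and only if $v\le u$.

By (1), $\mathfrak z(u)$ consists of the elements $i(u\square a+a\square u)-X_{ia}$ with $a$ in the Euclidean Jordan algebra $\{a:\{u,a,u\}=a\}$. The spectral theorem in that algebra gives
$$\mathfrak z(u)=\operatorname{span}_{\mathbb R}\{N_v:v\in M,\ v\le u\}.\tag{3}$$

Choose an Iwasawa decomposition $G=KAN$ with $X_u$ in the closed positive chamber. Then $AN$ preserves $\mathfrak z(u)$. Hence for each $g\in G$,
$$\operatorname{Ad}(g)\mathfrak z(u)=\mathfrak z(\kappa u)\quad\text{for some }\kappa\in K.\tag{4}$$
The same argument shows that the cone $\mathcal N=\{\lambda N_e:\lambda>0,\ e\in M\}$ is $G$-invariant. The set $\mathcal N\cup\{0\}$ is closed.

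If $D$ is irreducible, $\mathcal N$ is a connected analytic manifold, and it spans $\mathfrak g$ by simplicity. By analyticity, every nonempty open subset of $\mathcal N$ then spans $\mathfrak g$.

### A family of Euclidean norms

Let $\beta$ be the invariant symmetric bilinear form on $\mathfrak g$ with $\beta(X_v,X_w)=-\operatorname{Re}\langle v,w\rangle$. On each simple ideal it is a negative multiple of the Killing form. Invariance and the identity $[X_w,X_{iw}]=-4i\,w\square w$ give
$$\beta(i\,v\square v,\ i\,w\square w)=\tfrac14\langle\{v,v,w\},w\rangle.\tag{5}$$

For $x\in D$, let $\theta_x=\operatorname{Ad}(s_x)$, where $s_x\in G$ is the symmetry at $x$. Define an inner product on $\mathfrak g$ by
$$(n,n')_x=\beta(n,\theta_xn'),$$
with norm $|n|_x$. Then $|\operatorname{Ad}(g)n|_{gx}=|n|_x$. By Cauchy–Schwarz,
$$\beta(n,n')\le|n|_x|n'|_x.\tag{6}$$
For nonzero vectors, equality holds only if $\theta_xn'$ is a positive multiple of $n$.

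We have $\theta_0N_u=N_{-u}$. The form $\beta$ vanishes on $\mathfrak z(u)\times\mathfrak z(u)$ by invariance, so the $\mathfrak k$- and $\mathfrak p$-parts contribute equally to $(\cdot,\cdot)_0$ there. Thus
$$(N_v,N_c)_0=2\langle\{v,v,c\},c\rangle\quad\text{for tripotents }v,c\le u.\tag{7}$$
In particular, $|N_u|_0^2=2\operatorname{rank}u$, and $(N_v,N_u)_0=2$ for minimal $v\le u$.

The operator $\operatorname{ad}X_v$ is symmetric for $(\cdot,\cdot)_0$. By the list of roots, its norm is $2\|v\|$. For $x=\tanh v$,
$$|n|_x=|e^{-\operatorname{ad}X_v}n|_0,\qquad\theta_x\theta_0=e^{2\operatorname{ad}X_v}.\tag{8}$$
By homogeneity,
$$|n|_y\le e^{2d(x,y)}|n|_x\qquad(x,y\in D).\tag{9}$$
Moreover, if $\|v\|=1$ and $t\neq0$, then
$$|n|_{\tanh tv}=e^{-2t}|n|_0\iff[X_v,n]=2n\iff n\in\mathfrak z(u),\tag{10}$$
where $u$ is the sum of those $e_j$ in (J1) with $t_j=1$.

## 3. The tripotent attached to a geodesic

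A *geodesic* is an isometric embedding $\gamma$ of $\mathbb R$, or of a nondegenerate compact interval containing $0$. Put $\gamma^-(t)=\gamma(-t)$. For a geodesic in $D'$ and $n\in\mathfrak g'$, the function $e^{2t}|n|_{\gamma(t)}$ is nondecreasing by (9). Define
$$Z(\gamma)=\{n\in\mathfrak g':\ e^{2t}|n|_{\gamma(t)}\text{ is constant}\}.$$
The next lemma is a version, without smoothness, of the description of geodesics in [KS1, Lemma 3.1].

**Lemma 1.** *$Z(\gamma)=\mathfrak z(u)$ for a unique nonzero tripotent $u$, and $Z(\gamma^-)=\theta_{\gamma(0)}Z(\gamma)$. If $\gamma$ is defined on $\mathbb R$, then $Z(\gamma)=Z(\gamma|_{[-\tau,\tau]})$ for large $\tau$.*

*Proof.* On a compact interval, monotonicity shows that membership in $Z(\gamma)$ can be tested at the two endpoints. Move the initial point to $0$ and apply (10), then (4). This gives $Z(\gamma)=\mathfrak z(u)$, and $u$ is unique by (2). On $\mathbb R$, the decreasing family of subspaces $Z(\gamma|_{[-\tau,\tau]})$ stabilises.

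For the assertion about $\gamma^-$, assume $\gamma(0)=0$. For $t\ne0$, write $\gamma(t)=\tanh tv$ with $\|v\|=1$. If $n\in Z(\gamma)$, then $[X_v,n]=2n$ by (10). Hence $[X_v,\theta_0n]=-2\theta_0n$, so $|\theta_0n|_{\gamma(t)}=e^{2t}|n|_0$. This gives one inclusion, and the other follows by symmetry. ∎

For $e\in M$, let $\ell_e(t)=\tanh(t)e$. If $w\perp e$, then $\exp(X_w)\ell_e(t)=\tanh(te+w)$.

Let $\phi\colon D\to D'$ preserve distance. When $\phi(0)=0$, define the tripotent $u(e)=u_\phi(e)$ by
$$Z(\phi\ell_e)=\mathfrak z(u(e)).$$
By Lemma 1, $u(-e)=-u(e)$.

**Lemma 2.** *Let $e\in M$, $w\perp e$ and $t\in\mathbb R$. Put $x=\tanh(te+w)$.*

*(a) If $n\in Z(\phi\ell_e)$, then $|n|_{\phi(x)}=e^{-2t}|n|_{\phi(0)}$. Moreover, $Z(\phi\exp(X_w)\ell_e)=Z(\phi\ell_e)$.*

*(b) If $\phi(0)=0$, then $\operatorname{artanh}\phi(x)-t\,u(e)\perp u(e)$.*

*(c) If $\phi(0)=0$ and $f\in M$ is orthogonal to $e$, then $u(f)\perp u(e)$.*

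*Proof.* (a) For large $s$, we have $d(x,\ell_e(\pm s))=s\mp t$. Applying (9) to $\phi(x)$ and the two points $\phi\ell_e(\pm s)$ gives both inequalities in the formula. The formula gives one inclusion of subspaces. The other follows by applying it to $\phi\exp(X_w)$ and $-w$.

(b) Put $u=u(e)$ and $y=\operatorname{artanh}\phi(x)$. By (a), $|N_{\pm u}|_{\phi(x)}=e^{\mp2t}|N_u|_0$. Since $\beta(N_u,N_{-u})=|N_u|_0^2$, equality holds in (6) at $\phi(x)$. Hence $\theta_{\phi(x)}\theta_0N_u=e^{4t}N_u$. By (8), $[X_y,N_u]=2tN_u$. Now apply (2).

(c) Let $y=\operatorname{artanh}\phi\ell_f(1)$. By (b), $y\perp u(e)$ and $y-u(f)\perp u(f)$. The latter gives $y\square y\ge u(f)\square u(f)\ge0$. So $u(f)\square u(f)$ annihilates $u(e)$. ∎

## 4. The rank count

In Sections 4–6, $D$ is irreducible, $r\ge2$, and $\phi$ preserves distance.

For orthogonal $e,f\in M$, consider the root space
$$\mathfrak g(e,f)=\{Y\in\mathfrak g:[X_e,Y]=[X_f,Y]=Y\}.$$
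Call the ordered pair $(e,f)$ *stable for $\phi$* if
$$Z(\phi\exp(Y)\ell_e)\subset Z(\phi\ell_e)\quad\text{for all }Y\in\mathfrak g(e,f).$$
Stability is unchanged when $\phi$ is replaced by $h\phi$ with $h\in G'$.

**Proposition 3.** *Let $e_1,\dots,e_{r-1},f$ be a frame. If none of the pairs $(f,e_1)$ and $(\pm e_j,f)$, $1\le j<r$, is stable, then $r'\ge3r-1$.*

*Proof.* Assume $\phi(0)=0$.

**Step 1: asymptotic norms.** For $e\in M$, put
$$\|n\|_e=\lim_{t\to\infty}e^{2t}|n|_{\phi\ell_e(t)}=\sup_te^{2t}|n|_{\phi\ell_e(t)},\qquad B_e=\{n\in\mathfrak g':\|n\|_e<\infty\}.$$
Then $B_e$ is a subspace, and $\|\cdot\|_e$ is a Euclidean norm on it.

Let $e'\in M$ be orthogonal to $e$, let $Y\in\mathfrak g(e,e')$, and let $n\in Z(\phi\exp(Y)\ell_e)$. We claim that
$$n\in B_e,\qquad e^{2t}|n|_{\phi(\tanh(te+se'))}\to\|n\|_e\quad\text{as }s+t\to\infty.\tag{11}$$
Put $x=\tanh(te+se')$. By Lemma 2(a) for $\phi\exp Y$, the number $e^{2t}|n|_{\phi(\exp(Y)x)}$ does not depend on $s$ or $t$. Also,
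$$d(x,\exp(Y)x)=d\big(0,\exp(e^{-s-t}Y)0\big)\to0.$$
By (9), the expression in (11) has a finite limit. Taking $s=0$ identifies it with $\|n\|_e$.

**Step 2: a limit map.** Put
$$v_s=\operatorname{artanh}\phi\ell_f(s),\qquad\pi_s=e^{-\operatorname{ad}X_{v_s}},\qquad\phi_s=\exp(-X_{v_s})\circ\phi\circ\exp(sX_f).$$
Then
$$|\pi_sn|_{\phi_s(x)}=|n|_{\phi(\exp(sX_f)x)}.\tag{12}$$
The maps $\phi_s$ preserve distance and fix $0$. By Arzelà–Ascoli, they converge along a sequence $s\to\infty$ to a distance-preserving map $\chi$ fixing $0$. We pass to further subsequences as needed.

We will prove
$$\operatorname{rank}u_\chi(f)\ge2,\qquad\operatorname{rank}u_\chi(e_j)\ge3\quad(1\le j<r).$$
These tripotents are mutually orthogonal by Lemma 2(c), so the proposition follows.

**Step 3: the direction $f$.** For $n\in B_f$, (12) gives
$$|e^{2s}\pi_sn|_{\phi_s\ell_f(t)}=e^{2s}|n|_{\phi\ell_f(s+t)}\to e^{-2t}\|n\|_f.$$
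So a subsequence of the maps $e^{2s}\pi_s|_{B_f}$ converges to an injective linear map $B_f\to Z(\chi\ell_f)$.

Since $(f,e_1)$ is not stable, (11) shows that $B_f$ strictly contains the nonzero space $Z(\phi\ell_f)$. Hence $\dim\mathfrak z(u_\chi(f))\ge2$, and $u_\chi(f)$ is not minimal.

**Step 4: the direction $e=e_j$.** Put $u=u_\phi(e)$ and $\tilde u=u_\chi(e)$. Call the eigenspaces of $\operatorname{ad}X_u$ *weight spaces*.

By Lemma 2(b), $X_u$ commutes with $X_y$ for $y=\operatorname{artanh}\phi\ell_e(t)$. So the weight spaces are orthogonal for every $(\cdot,\cdot)_{\phi\ell_e(t)}$. Hence $B_e$ is the $\|\cdot\|_e$-orthogonal sum of its intersections with them.

Lemma 2(b) also gives $v_s\perp u$. So $\pi_s$ preserves the weight spaces. By (2) and (3), it is the identity on $\mathfrak z(u)$.

For $t\ge s\geq0$ we have $d(\ell_f(s),\ell_e(t))=t$. By (9) and (12), $|\pi_sn|_0\le\|n\|_e$ on $B_e$. We may therefore assume that $\pi_s|_{B_e}$ converges to a linear map $\pi$ with $|\pi n|_0\le\|n\|_e$. Set
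$$S=\{n\in B_e:\ \pi n\in\mathfrak z(\tilde u),\ |\pi n|_0=\|n\|_e\}.$$
If $Y\in\mathfrak g(e,f)$ and $n\in Z(\phi\exp(Y)\ell_e)$, then (11) and (12) give $|\pi n|_{\chi\ell_e(t)}=e^{-2t}\|n\|_e$ for all $t$. Thus
$$Z(\phi\exp(Y)\ell_e)\subset S.\tag{13}$$
Taking $Y=0$ shows that $u\le\tilde u$. Put $c=\tilde u-u$.

The quadratic form $\|n\|_e^2-|\pi n|_0^2$ is positive semidefinite, and the weight spaces are orthogonal for it. Also, $\mathfrak z(\tilde u)$ is $\operatorname{ad}X_u$-invariant. Hence $S$ is a subspace that contains the weight components of each of its elements. The map $\pi$ is injective on $S$.

Since $(e,f)$ is not stable, Lemma 1, (3) and (13) provide $n\in S\cap\mathcal N'$ outside $\mathfrak z(u)$. Each $\pi_s$ preserves $\mathcal N'$, and $\pi n\ne0$. Thus $\pi n=\lambda N_v$ with $\lambda>0$ and $v\le\tilde u$ minimal.

As $\pi$ is injective on $S$ and fixes $\mathfrak z(u)\subset S$, we have $v\not\le u$. It follows that $v\not\perp c$, since otherwise $\{v,v,u\}=\{v,v,\tilde u\}=v$. In particular, $c\ne0$.

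**Step 5: $c$ is not minimal.** Suppose it is. By the list of roots, the weight-zero part of $\mathfrak z(\tilde u)$ is $\mathbb RN_c$. By (7), $(N_v,N_c)_0\neq0$. A suitable multiple $n^+$ of the weight-zero component of $n$ therefore satisfies
$$[X_u,n^+]=0,\qquad\pi_sn^+\to N_c,\qquad\|n^+\|_e=\sqrt2.$$

The pair $(-e,f)$ is not stable either. The same argument, with $u,\tilde u,c$ replaced by their negatives, gives $n^-$ such that along a further subsequence
$$\pi_sn^-\to N_{-c},\qquad\|n^-\|_{-e}=\sqrt2.$$
Since $\pi_s$ preserves $\beta$, we have $\beta(n^+,n^-)=\beta(N_c,N_{-c})=2$. So for all $t$,
$$2=\beta(n^+,n^-)\le|n^+|_{\phi\ell_e(t)}\,|n^-|_{\phi\ell_e(t)}\le\sqrt2e^{-2t}\cdot\sqrt2e^{2t}=2.$$
Equality forces $n^+\in Z(\phi\ell_e)=\mathfrak z(u)$. This is impossible, because $n^+$ is nonzero and has weight zero.

Hence $\operatorname{rank}c\ge2$, and $\operatorname{rank}\tilde u\ge3$. ∎

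## 5. From stability to a linear map

From now on, assume $r'\le3r-2$. Fix a frame $e_1,\dots,e_r$, and write
$$e=e_1,\qquad\ell=\ell_e,\qquad Z(g)=Z(\phi g\ell)\quad(g\in G).$$
Let $\mathfrak g^j$ be the $j$-eigenspace of $\operatorname{ad}X_e$. Let $Q$ be the connected subgroup with Lie algebra $\mathfrak q=\mathfrak g^0\oplus\mathfrak g^1\oplus\mathfrak g^2$. It preserves the ray $\mathbb R_+N_e$. It contains an Iwasawa subgroup $AN$, so it is transitive on $D$.

**Lemma 4.** *There are a nonempty open set $U\subset G$ and an open neighbourhood $U_Q$ of $1$ in $Q$ such that $\dim Z(g)$ is a constant $k\geq1$ on $U$, and $Z(gq)=Z(g)$ for $g\in U$, $q\in U_Q$.*

*Proof.* Let $\Sigma$ be the set of $g$ such that $(e_1,e_2)$ is stable for $\phi g$. For $\kappa\in K$, the pair $(\kappa e_1,\kappa e_2)$ is stable for $\phi g$ if and only if $g\kappa\in\Sigma$. Proposition 3, applied to each $\phi g$, therefore shows that finitely many right translates of $\Sigma$ cover $G$. So $\Sigma$ is dense in some nonempty open set.

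The set $\{(g,n):n\in Z(g)\}$ is closed, so $\dim Z$ is upper semicontinuous. Let $O$ be the part of the open set just found on which $\dim Z$ is smallest. Then $O$ is open, and $Z$ is a continuous map from $O$ to a Grassmannian. By density of $\Sigma$ and continuity,
$$Z(g\exp Y)=Z(g)\quad\text{if }Y\in\mathfrak g_{\varepsilon_1+\varepsilon_2}\text{ and }g,\ g\exp Y\in O.$$

The same identity holds for $Y\in\mathfrak g^0\cap\mathfrak k$, since then $\exp Y$ fixes $e$. It holds for $Y\in\mathfrak g^0\cap\mathfrak p=\{X_v:v\in\mathbb Re+V_0(e)\}$ by Lemma 2(a).

Identify $Z(g)$ with the orthogonal projection onto it, so that $Z$ is a continuous matrix-valued function on $O$. The left-invariant vector fields annihilating $Z$ in the sense of distributions form a Lie subalgebra $\mathfrak h$. We have shown that $\mathfrak h$ contains $\mathfrak g^0$ and $\mathfrak g_{\varepsilon_1+\varepsilon_2}$.

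By $\mathfrak{sl}_2$-theory, $[\mathfrak g_\alpha,\mathfrak g_\gamma]=\mathfrak g_{\alpha+\gamma}$ for non-proportional restricted roots with $\gamma(\alpha^\vee)\ge-1$. For $j\ge3$, this gives
$$\begin{aligned}
\mathfrak g_{\varepsilon_1-\varepsilon_2}&=[\mathfrak g_{-2\varepsilon_2},\mathfrak g_{\varepsilon_1+\varepsilon_2}],&
\mathfrak g_{\varepsilon_1\pm\varepsilon_j}&=[\mathfrak g_{\varepsilon_1+\varepsilon_2},\mathfrak g_{-\varepsilon_2\pm\varepsilon_j}],\\
\mathfrak g_{2\varepsilon_1}&=[\mathfrak g_{\varepsilon_1+\varepsilon_2},\mathfrak g_{\varepsilon_1-\varepsilon_2}],&
\mathfrak g_{\varepsilon_1}&=[\mathfrak g_{\varepsilon_1+\varepsilon_2},\mathfrak g_{-\varepsilon_2}].
\end{aligned}$$
Thus $\mathfrak h\supset\mathfrak q$. A continuous function annihilated by a nonvanishing smooth vector field is locally constant along its flow lines. So $Z(g\exp Y)=Z(g)$ for $g$ near any given point of $O$ and small $Y\in\mathfrak q$. ∎

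Replacing $\phi$ by a suitable $h\phi g_0$, we assume from now on that $1\in U$ and $\phi(0)=0$.

**Proposition 5.** *There are an integer $m\ge1$, real-linear maps $\rho\colon\mathfrak g\to\mathfrak g'$ and $T\colon V\to V'$, and a nonempty open set $\Omega\subset D$ with the following properties.*

*(i) $\rho\theta_0=\theta_0\rho$, and $\beta(\rho Y,\rho Y')=m\beta(Y,Y')$ for $Y,Y'\in\mathfrak g$.*

*(ii) $\rho X_{iv}=X_{iTv}$ for $v\in V$. For $a\in M$, the element $Ta$ is a tripotent and $\rho(i\,a\square a)=i\,Ta\square Ta$.*

*(iii) $|\rho\xi|_{\phi(x)}=\sqrt m\,|\xi|_x$ for all $\xi\in\mathcal N$ and $x\in\Omega$.*

*Proof.* Choose $I=[-\tau,\tau]$ with $Z(\phi\ell|_I)=Z(1)$. The set $\Omega_1=U_Q\,\ell(\mathbb R)$ is open, because $Q$ is transitive. Choose a connected open set $\Omega\supset\ell(I)$ with compact closure in $\Omega_1$. Using upper semicontinuity, shrink $U$ around $1$ so that
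$$g\ell(I)\subset\Omega\subset g\Omega_1,\qquad\dim Z(\phi g\ell|_I)\le k\qquad(g\in U).$$
Then $Z(\phi g\ell|_I)=Z(g)$ for $g\in U$. For $\xi\in\mathcal N$, define
$$E(\xi)=\{n\in\mathfrak g':\ |n|_{\phi(x)}/|\xi|_x\text{ is constant on }\Omega\}.$$

**Step 1: $E(\xi)$ is defined by linear equations that are analytic in $\xi$.** For $x=g0$, write $\operatorname{Ad}(g^{-1})\xi=\lambda N_a$ with $\lambda>0$ and $a\in M$. Put $\ell_{x,\xi}=g\ell_a$. This geodesic does not depend on the choice of $g$, and $|\xi|$ decays like $e^{-2t}$ along it.

By Rademacher's theorem, $\phi$ is differentiable on a subset $\Omega^*\subset\Omega$ of full measure. For $x\in\Omega^*$, let $Y_x(\xi)$ be the element of the $(-1)$-eigenspace of $\theta_{\phi(x)}$ for which $\exp(tY_x(\xi))\phi(x)$ and $\phi\ell_{x,\xi}(t)$ have the same velocity at $t=0$. For fixed $x$, it is analytic in $\xi$. We claim that
$$E(\xi)=\bigcap_{x\in\Omega^*}\ker(\operatorname{ad}Y_x(\xi)-2).\tag{14}$$

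The operator $\operatorname{ad}Y_x(\xi)$ is symmetric of norm $2$ for $(\cdot,\cdot)_{\phi(x)}$. For $n\ne0$,
$$\frac{d}{dt}\Big|_{t=0}\log|n|_{\phi\ell_{x,\xi}(t)}=-\frac{([Y_x(\xi),n],n)_{\phi(x)}}{|n|^2_{\phi(x)}}.$$
So this derivative is $-2$ exactly when $[Y_x(\xi),n]=2n$. This proves "$\subset$" in (14).

Conversely, let $n\neq0$ lie in the intersection. The functions $\log|n|_{\phi(x)}$ and $\log|\xi|_x$ are 2-Lipschitz. At each $x\in\Omega^*$, both have derivative $-2$ along $\ell_{x,\xi}$. By (J3) and homogeneity, their differentials at $x$ agree. Their difference is thus locally Lipschitz with differential zero almost everywhere, so it is constant on $\Omega$. This proves (14).

**Step 2: both ends of the geodesics.** Let $g\in U$ and $\xi=\operatorname{Ad}(g)N_e$. Every $x\in\Omega$ equals $gq\ell(t_0)$ for some $q\in U_Q$ and $t_0\in\mathbb R$, and then $\ell_{x,\xi}(t)=gq\ell(t_0+t)$. Since $Z(g)=Z(gq)$, Step 1 gives $Z(g)\subset E(\xi)$.

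Thus $\dim E(\xi)\ge k$ on a nonempty open subset of $\mathcal N$. By (14), this inequality is equivalent to the vanishing of a family of minors, each analytic in $\xi$. Hence it holds on all of $\mathcal N$.

For $g\in U$, the definition of $E$ gives
$$E(\operatorname{Ad}(g)N_e)\subset Z(\phi g\ell|_I),\qquad E(\operatorname{Ad}(g)N_{-e})\subset Z\big((\phi g\ell|_I)^-\big).$$
Using Lemma 1 and comparing dimensions, we obtain
$$E(\operatorname{Ad}(g)N_e)=Z(g),\qquad E(\operatorname{Ad}(g)N_{-e})=\theta_{\phi(g0)}Z(g).\tag{15}$$

**Step 3: a Gram identity.** Let $\xi$ be a positive multiple of $\operatorname{Ad}(g)N_{\pm e}$, with $g\in U$. By (15) and Lemma 1, $E(\xi)=\mathfrak z(c)$ for a nonzero tripotent $c$. Put
$$\sigma(\xi)=2^{-1/2}|\xi|_0\,N_c,\qquad m(\xi)=\operatorname{rank}c.$$
By (3) and (7), for $x=0$ the vector $\sigma(\xi)$ is the unique element of $E(\xi)$ satisfying
$$(\sigma(\xi),n)_{\phi(x)}=|\xi|_x\,|n|_{\phi(x)}\quad\text{for all }n\in E(\xi)\cap\mathcal N'.\tag{16}$$
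On $E(\xi)$, the inner product $(\cdot,\cdot)_{\phi(x)}/|\xi|_x^2$ is independent of $x\in\Omega$. So (16) characterises $\sigma(\xi)$ for every $x\in\Omega$, and $|\sigma(\xi)|^2_{\phi(x)}=m(\xi)|\xi|_x^2$.

Now take $x=g0$, $\xi=\operatorname{Ad}(g)N_e$ and $\eta=\operatorname{Ad}(g)N_{-e}=\theta_x\xi$. The involution $\theta_{\phi(x)}$ preserves $\mathcal N'$ and $(\cdot,\cdot)_{\phi(x)}$. By (15), it maps $E(\xi)$ onto $E(\eta)$. So (16) gives $\sigma(\eta)=\theta_{\phi(x)}\sigma(\xi)$, and therefore
$$\beta(\sigma(\xi),\sigma(\eta))=m(\xi)|\xi|_x^2=m(\xi)\,\beta(\xi,\eta).\tag{17}$$
This persists when $\xi$ and $\eta$ are multiplied by positive scalars.

The rays $\mathbb R_+N_e$ and $\mathbb R_+N_{-e}$ are stabilised by $\mathfrak q$ and $\theta_0\mathfrak q$ respectively, and $\mathfrak q+\theta_0\mathfrak q=\mathfrak g$. So the orbit map of this pair of rays is a submersion $G\to(\mathcal N/\mathbb R_+)^2$. Hence (17) applies to $(\xi,\eta)=(N_a,N_{-b})$ for all $a,b\in M$ near $e$.

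Taking $g\in K\cap U$ in (15), we see that for $a$ near $e$,
$$E(N_{\pm a})=\mathfrak z(\pm u(a)),\qquad\sigma(N_{\pm a})=N_{\pm u(a)}.$$
So (17) reads
$$(N_{u(a)},N_{u(b)})_0=\operatorname{rank}u(a)\cdot(N_a,N_b)_0.$$
Near $e$ we have $(N_a,N_b)_0>0$. By symmetry in $a$ and $b$, the rank of $u(a)$ is a constant $m$ there.

The families $(N_a)$ and $(N_{u(a)})$ thus have proportional Gram matrices, and the first spans $\mathfrak g$. Hence there is a linear map $\rho$ with $(\rho Y,\rho Y')_0=m(Y,Y')_0$ and $\rho N_a=N_{u(a)}$ for $a$ near $e$.

**Step 4: analytic continuation.** For $a\in M$, write the $\mathfrak p'$-part of $\rho N_a$ as $-X_{i\omega(a)}$. The relations
$$\{\omega(a),\omega(a),\omega(a)\}=\omega(a),\qquad\rho N_a=N_{\omega(a)},\qquad\rho N_a\in E(N_a)$$
hold near $e$. They are analytic in $a$, the last one by (14). So they hold on all of $M$. This proves (iii). Since $|\rho N_a|_0^2=2m$, every $\omega(a)$ has rank $m$.

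For $a$ near $e$, we have $N_{\omega(-a)}\in E(N_{-a})=\mathfrak z(-u(a))$. So $\omega(-a)\le-u(a)$, and equality holds because the ranks agree. Thus $\rho\theta_0N_a=\theta_0\rho N_a$ on a spanning set. This proves (i).

In particular, $\rho\mathfrak k\subset\mathfrak k'$ and $\rho\mathfrak p\subset\mathfrak p'$. Define $T$ by $\rho X_{iv}=X_{iTv}$. Then $Ta=\omega(a)$ for $a\in M$, and (ii) follows. ∎

## 6. Proof of Theorem A

The next lemma is a unique continuation property. It uses $r\ge2$.

**Lemma 6.** *The identity in Proposition 5(iii) holds for all $x\in D$.*

*Proof.* Let $\Gamma$ be the interior of the set of $x$ at which it holds for all $\xi$. Then $\Gamma\neq\emptyset$. Suppose $\Gamma\ne D$. Then $\Gamma$ contains an open Euclidean ball with a boundary point $g0\in D\setminus\Gamma$, where $g\in G$. So there is a nonzero real functional $\nu$ on $V$ such that, whenever $\nu(v)>0$, we have $g\tanh(tv)\in\Gamma$ for all small $t>0$.

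Choose $f\in M$ with $\nu(f)>0$, and $a\in M$ orthogonal to $f$. After multiplying $a$ by a unimodular scalar, we may assume $\nu(a)=0$. Fix a small $t>0$. For all $h$ in an open neighbourhood $H$ of $g$, both points
$$x_\pm=h\tanh\big(t(f\pm a)\big)$$
lie in $\Gamma$.

Put $x=h0$ and $\xi=\operatorname{Ad}(h)N_a$. Then $d(x,x_\pm)=t$. By (2) and (8), $|\xi|_{x_\pm}=e^{\mp2t}|\xi|_x$. By (9),
$$\sqrt m\,|\xi|_x=e^{-2t}|\rho\xi|_{\phi(x_-)}\le|\rho\xi|_{\phi(x)}\le e^{2t}|\rho\xi|_{\phi(x_+)}=\sqrt m\,|\xi|_x.$$

Replacing $h$ by $h\kappa$, with $\kappa\in K$ near $1$, does not change $x$. So $|\rho\xi|^2_{\phi(x)}=m|\xi|_x^2$ on an open subset of $\mathcal N$, and hence on all of $\mathcal N$ by analyticity. The identity therefore holds on the neighbourhood $H0$ of $g0$. This contradicts $g0\notin\Gamma$. ∎

*Proof of Theorem A.* Split maps preserve distance by Section 2. For the converse, if $r=1$ then $r'=1$, and the claim follows from [LW, Theorems 1.3 and 1.5], as recalled in the introduction. (In the antiholomorphic case, conjugate the complex structure of $V'$.) So let $r\ge2$, and take $\rho$, $T$ and $m$ as above.

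**Step 1: an intertwining relation.** For $x\in D$ and $\xi\in\mathcal N$, Proposition 5(i) and Lemma 6 give
$$\beta(\rho\theta_x\xi,\rho\xi)=m|\xi|_x^2,\qquad|\rho\theta_x\xi|_{\phi(x)}=|\rho\xi|_{\phi(x)}=\sqrt m\,|\xi|_x.$$
Equality holds in (6), so $\theta_{\phi(x)}\rho\xi=\rho\theta_x\xi$. Since $\mathcal N$ spans $\mathfrak g$, we get $\theta_{\phi(x)}\rho=\rho\theta_x$.

Let $v\in V$ and $y=y(v)=\operatorname{artanh}\phi(\tanh v)$. By (8),
$$e^{2\operatorname{ad}X_y}\rho=\rho\,e^{2\operatorname{ad}X_v}.$$
Both $\operatorname{ad}X_y$ and $\operatorname{ad}X_v$ are diagonalisable over $\mathbb R$. Hence $[X_y,\rho Y]=\rho[X_v,Y]$ for all $Y\in\mathfrak g$. Taking $Y=i\,a\square a$ and using Proposition 5(ii), we obtain
$$\{Ta,Ta,y(v)\}=T\{a,a,v\}\qquad(a\in M,\ v\in V).\tag{18}$$

**Step 2: $T$ preserves triple products.** By (5) and Proposition 5,
$$\langle\{Ta,Ta,Tb\},Tb\rangle=m\langle\{a,a,b\},b\rangle\qquad(a,b\in M).$$
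So $T$ maps frames to families of orthogonal tripotents. By (J1), for every $v\in V$,
$$T\{v,v,v\}=\{Tv,Tv,Tv\},\qquad\rho(i\,v\square v)=i\,Tv\square Tv.\tag{19}$$
Using (5) and Proposition 5 again,
$$\langle\{Ta,Ta,Tv\},Tv\rangle=m\langle\{a,a,v\},v\rangle,\qquad\langle Tv,Tv\rangle=m\langle v,v\rangle.$$

Let $0\ne v\in V_j(a)$. The Rayleigh quotient of $Ta\square Ta$ at $Tv$ is then $j/2$. For $j=0$ or $2$, this forces $Tv\in V'_j(Ta)$. For $j=1$, (18) gives $Tv=2\{Ta,Ta,y(v)\}$, so $Tv$ has no component in $V_0'(Ta)$. Again $Tv\in V_1'(Ta)$ follows.

Thus $\{Ta,Ta,Tv\}=T\{a,a,v\}$ for all $a\in M$ and $v\in V$. By (J1), $\{Tx,Tx,Tv\}=T\{x,x,v\}$ for all $x,v\in V$. Differentiating the first identity in (19) now gives $\{Tx,Tv,Tx\}=T\{x,v,x\}$. Polarising in $x$ shows that $T$ preserves the triple product.

**Step 3: the splitting.** By (18) and Step 2, $\{Ta,Ta,y(v)-Tv\}=0$ for all $a\in M$. So $y(v)-Tv\in T(V)^\perp$. Applying $\tanh$, we get
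$$\phi(x)-Tx\in T(V)^\perp\qquad(x\in D).$$

Write $T=T_++T_-$, where $T_\pm v=\frac12(Tv\mp iT(iv))$ are its complex-linear and conjugate-linear parts. In the identity $\{Tx,Ty,Tz\}=T\{x,y,z\}$, multiply $x,y,z$ by independent unimodular scalars and compare Fourier coefficients. This shows that $T_+$ and $T_-$ each preserve the triple product, and that $\{T_+x,T_+y,T_-z\}=0$. Hence $T_+(V)\perp T_-(V)$. Both ranges lie in the complex span of $T(V)$, so both are orthogonal to $T(V)^\perp$.

One of $T_\pm$, call it $T_0$, is nonzero. Its kernel is an ideal, so $T_0$ is a triple embedding. Since $\phi-T_0$ takes values in $T_0(V)^\perp$, the map $\phi$ splits. By Section 2, so does the map we had before renormalising. ∎

## 7. Reducible domains and consequences

*Proof of Theorem C.* Section 3 did not use irreducibility. Fix $j\in J$. Choose a frame $(f_i)$ of the sum of the other factors, and put $c=\sum_iu(f_i)$. By Lemma 2, $c$ is a tripotent of rank at least $r-r_j$, and $\phi(D_j)\subset V_0'(c)$. Moreover,
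$$\operatorname{rank}V'_0(c)\le r'-r+r_j\le3r_j-2.$$
By Theorem A, $\phi|_{D_j}$ splits with some triple embedding $T_j$. Let $W_j=T_j(V^j)^\perp\subset V'$.

Write $x\in D$ as $x_j+x^*$, with $x^*$ in the other factors. Put $v=\operatorname{artanh}x_j$ and $y=\operatorname{artanh}\phi(x_j)\in T_jv+W_j$. The map
$$\tilde\phi=\exp(-X_y)\circ\phi\circ\exp X_v$$
fixes $0$, and its restriction to $D_j$ splits with the same $T_j$.

For minimal $a\in V^j$, (2) and (8) give $N_{T_ja}\in Z(\tilde\phi\ell_a)$. That is, $T_ja\le u_{\tilde\phi}(a)$. By Lemma 2(b), $\tilde\phi(x^*)\perp T_ja$ for every such $a$. So $\tilde\phi(x^*)\in W_j$, and
$$\phi(x)=\exp(X_y)\tilde\phi(x^*)\in T_jx_j+W_j.$$

The case $x_j=0$ shows that $T_ja\le u_\phi(a)$. By Lemma 2(c), the ranges of the $T_j$ are mutually orthogonal. Hence $\psi(x)=\phi(x)-\sum_{j\in J}T_jx_j$ lies in every $W_j$. It is nonexpansive by the product formula for the distance. ∎

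**Corollary D.** *Let $D$ be irreducible and $r'\le3r-2$.*

*(a) A distance-preserving map $D\to D'$ exists if and only if a triple embedding $V\to V'$ exists.*

*(b) Every distance-preserving map $D\to D'$ has a holomorphic or antiholomorphic left inverse $D'\to D$.*

*Proof.* Part (a) is immediate from Theorem A. For (b), normalise so that $\phi=T+\psi$. Let $m$ be the common rank of the tripotents $Ta$, $a\in M$. Define $P\colon V'\to V$ by
$$\operatorname{Re}\langle Py,v\rangle=m^{-1}\operatorname{Re}\langle y,Tv\rangle.$$
Then $P$ is complex-linear or conjugate-linear, $PT=\mathrm{id}$ and $P\psi=0$. Each $Ta$ is a sum of $m$ minimal tripotents, so $\|Py\|=\max_{a\in M}\operatorname{Re}\langle Py,a\rangle\le\|y\|$. ∎

**Example.** Let $D$ be the ball of $r\times r$ matrices, with $r\ge2$. Let $D'$ be the ball of symmetric $s\times s$ matrices. The necessary conditions of [LW, Theorem 1.1] for a distance-preserving map are $r\le s$ and $r^2\le s(s+1)/2$. The exact condition is $s\ge2r$.

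Indeed, a triple embedding satisfies $mr\le s$. It cannot have $m=1$, because the Peirce 2-space of a rank-two tripotent has dimension $4$ in $V$ and $3$ in $V'$. By Corollary D, no distance-preserving map exists for $s<2r$. Conversely,
$$X\mapsto\begin{pmatrix}0&X\\X^{t}&0\end{pmatrix}$$
is a triple embedding with $s=2r$. For $s=2r$ we necessarily have $m=2$ and $T(V)^\perp=0$. So in that case every distance-preserving map is holomorphic or antiholomorphic, although the rank doubles.

## 8. Proof of Theorem B

The idea of compressing a multiple of the identity representation is suggested by the linear theory in [CLP]. To preserve the distance, rather than only the norm, we use three copies.

For $X,Y$ in the ball of $p\times q$ matrices,
$$\cosh d(X,Y)=\max_{a,b\in\mathbb C^p\setminus\{0\}}\frac{|a^*(I-XY^*)b|}{\big(a^*(I-XX^*)a\big)^{1/2}\big(b^*(I-YY^*)b\big)^{1/2}}.\tag{20}$$
To see this, note that both sides equal $(1-\|Y\|^2)^{-1/2}$ when $X=0$. Both are also $U(p,q)$-invariant, because the quotient is the normalised product of $(a,X^*a)$ and $(b,Y^*b)$ for the standard Hermitian form of signature $(p,q)$. The formula applies to the symmetric matrices as well, since they form a subtriple.

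Let $\delta_1,\dots,\delta_r$ be the standard basis of $\mathbb C^r$. Define an operation $\flat$ on vectors and matrices, and a vector $\zeta\in\mathbb C^{3r}$, as follows.

- If $r\ge3$, let $\flat$ be the identity and $\zeta=(\delta_1,\delta_2,\delta_3)$.
- If $r=2$, let $\flat$ be entrywise conjugation and $\zeta=(\delta_1,\delta_2,\delta_1)$.

Let $H\subset\mathbb C^{3r}$ be the hyperplane perpendicular to $\zeta$, and let $\Pi$ be the orthogonal projection onto $H$. The triple $V'=L(\mathbb C^{3q},H)$ has rank $3r-1$, where $q=r$ in the symmetric case. Put
$$\Delta(X)=\operatorname{diag}(X,X,X^\flat),\qquad\phi(X)=\Pi\,\Delta(X)\in V'.$$

**The map preserves distance.** The number $\cosh d(\phi X,\phi Y)$ is the maximum of the quotient in (20) for $\Delta(X),\Delta(Y)$, restricted to vectors in $H$. Hence
$$d(\phi X,\phi Y)\le d(\Delta X,\Delta Y)=d(X,Y).$$

For the reverse inequality, choose maximisers $a,b\in\mathbb C^r$ in (20) for $X,Y$. Normalise them so that both factors in the denominator equal $1$ and $a^*(I-XY^*)b$ is positive. For every nonzero $\lambda\in\mathbb C^3$, the vectors
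$$(\lambda_1a,\lambda_2a,\lambda_3a^\flat),\qquad(\lambda_1b,\lambda_2b,\lambda_3b^\flat)$$
give the quotient $\cosh d(X,Y)$ for $\Delta(X),\Delta(Y)$. Requiring both vectors to lie in $H$ imposes two complex-linear conditions on $\lambda$, so a nonzero solution exists. Thus $d(\phi X,\phi Y)=d(X,Y)$.

**The map does not split.** Suppose $\phi=T+\psi$ is a splitting. Let $R\subset H$ be the span of the ranges of the operators $TX$. Let $P$ be the orthogonal projection of $\mathbb C^{3r}$ onto $R$. Orthogonal operators have perpendicular ranges, so $P\psi=0$. Hence $TX=P\Delta(X)$.

Every rank-one projection $F$ on $\mathbb C^r$ equals $aa^*$ for some minimal tripotent $a\in V$. Since $Ta$ is a partial isometry, $(Ta)(Ta)^*=P\Delta(F)P$ is a projection. As $\Delta(F)$ is also a projection,
$$P\Delta(F)(I-P)\Delta(F)P=0.$$
So $P$ commutes with $\Delta(F)$. Thus $\ker P$, which contains $\zeta$, is invariant under the complex algebra $\mathcal A$ generated by all the $\Delta(F)$.

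If $r\ge3$, then $\mathcal A=\{\operatorname{diag}(A,A,A):A\in M_r\}$.

If $r=2$, then $\mathcal A$ contains every $\operatorname{diag}(A,A,A^t)$. Taking products, it contains every $\operatorname{diag}(0,0,[A^t,B^t])$. Since $M_2$ is simple, it contains every $\operatorname{diag}(A,A,B)$.

In both cases $\mathcal A\zeta=\mathbb C^{3r}$. Hence $P=0$ and $T=0$, a contradiction. ∎
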